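# Low-temperature magnetoconductivity of quantum wires for any ratio of elastic to inelastic scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Boltzmann equation for a quantum wire in a magnetic field at low temperature, without assuming that either impurities or acoustic phonons dominate. In the variable $\tanh[(\varepsilon-\varepsilon_F)/2T]$, the collision operator for piezoelectric forward scattering has the Legendre polynomials as eigenfunctions and the harmonic numbers as eigenvalues. This gives the leading temperature dependence of the conductivity for any number of subbands, with a uniform error bound. It also locates the conductivity maximum of a pure wire at an explicit temperature proportional to the impurity density. Near a subband threshold we obtain the limiting shape of the conductivity oscillations and bound it from both sides in closed form. For one subband we include phonon backscattering and derive a single formula valid for every impurity density, including zero.

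## I. Introduction

A magnetic field separates the two directions of motion in a quantum wire and can make backscattering by impurities very rare. Even a weak coupling to phonons then redistributes the electrons in energy between backscattering events, and the two mechanisms must be treated together.

Elastic scattering in such wires has been analyzed by several authors [1–3]. Bruus, Flensberg and Smith (BFS) [4] added phonons and solved the resulting integral equation numerically. They found a maximum of the conductivity as a function of temperature, and oscillations as a function of Fermi energy or field. For one subband they derived three analytic limits:

- a $T^2$ increase of the conductivity for impurities alone;
- a $T^3$ resistivity to first order in the phonon coupling;
- an activated variational estimate for phonons alone, whose trial function they suggested is exact at low temperature.

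Later treatments of the combined problem, for several subbands [5] and for strong electric fields [6], are numerical. Activated phonon backscattering has been studied analytically in ballistic channels [7,8], Luttinger liquids [9] and Weyl nanowires [10].

Exact solutions of inelastic collision integrals are known for the Fermi liquid [11,12]. Kabanov and Alexandrov [13] treated electron-phonon scattering with a spectral function linear in frequency, where a Fourier transformation gives a Schrödinger equation. Piezoelectric coupling in a wire has a constant spectral function, and that reduction does not apply.

Here we show that a change of variable turns this collision integral into an operator known from slender-body hydrodynamics, whose spectrum was found by Tuck [14,15]. We use this to solve the transport problem between the limits treated by BFS. Their $T^2$ and $T^3$ laws become the first two Taylor coefficients of one explicit function. We also prove their suggestion about the trial function, for a Fermi velocity above twice the sound velocity.

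Sections II and III define the model and transform the Boltzmann equation. Section IV diagonalizes the forward scattering. Section V combines it with impurity scattering, and Sec. VI adds phonon backscattering. The remaining error estimates are given in the Appendix.

## II. Single-particle states and transition rates

We use the model of BFS with acoustic phonons, and set $k_B=1$. Electrons of band mass $m^*$ move in a plane, in a perpendicular field and a confining potential $\frac12\gamma m^*\omega_c^2y^2$. The energies are

$$\varepsilon_{nk}=\hbar\omega_h\left(n+\tfrac12\right)+\frac{\hbar^2k^2}{2m},\qquad \omega_h=\omega_c\sqrt{1+\gamma},\qquad m=\frac{1+\gamma}{\gamma}m^*. \tag{1}$$

The transverse states are oscillator functions $u_n(y-y_k)$ of width $\ell_h=(\hbar/m^*\omega_h)^{1/2}$, centered at $y_k=k\ell_h^2/\sqrt{1+\gamma}$. At energy $\varepsilon$, subband $n$ contains the states $\pm k_n$, with speed $v_n=\hbar k_n/m$. The chemical potential is fixed at $\varepsilon_F$.

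Point impurities of strength $A$ and density $n_{\rm imp}$ scatter from $(n,k_n)$ to $(n',sk_{n'})$, where $s=\pm1$. The probability per unit length is

$$B^s_{nn'}(\varepsilon)=\frac{A^2n_{\rm imp}}{\hbar^2v_nv_{n'}}\int dy\,u_n^2(y-y_{k_n})\,u_{n'}^2(y-sy_{k_{n'}}). \tag{2}$$

The phonons are three-dimensional and in equilibrium, with frequency $cq$. Their squared coupling, multiplied by the volume, is

$$\frac{\hbar\,(P+\Xi^2q^2)}{2\rho cq}\,\left|\langle nk|e^{i\mathbf q\cdot\mathbf r}|n'k'\rangle\right|^2 .$$

Here $P$ is the piezoelectric constant of BFS, $\Xi$ the deformation potential and $\rho$ the mass density.

Conservation of energy and momentum fixes $q=|\varepsilon-\varepsilon'|/\hbar c$ and $q_\parallel=k_n(\varepsilon)-sk_{n'}(\varepsilon')$. Since $d^2q_\perp=q\,dq\,d\varphi$, the golden-rule rate into $dk'$ is $v_pR^s_{nn'}dk'$, multiplied by the Bose factor $N^0$ for absorption or $N^0+1$ for emission. Here

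$$v_p=\frac{P}{4\pi\rho\hbar c^2},\qquad R^s_{nn'}=\Theta(q-|q_\parallel|)\left(1+\frac{\Xi^2q^2}{P}\right)\overline{\left|\langle nk|e^{i\mathbf q\cdot\mathbf r}|n'k'\rangle\right|^2}, \tag{3}$$

and the bar is an average over $\varphi$.

The squared matrix element is at most 1, and equals $1-O(q^2)$ for $n=n'$. For $n=n'=0$ it is

$$\exp\left[-\frac{\ell_h^2q_\parallel^2}{2(1+\gamma)}-\frac{\ell_h^2q_y^2}{2}\right]. \tag{4}$$

Within one subband, the step function in Eq. (3) allows a transition between speeds $v$ and $v'$ precisely when

$$|v+sv'|>2c. \tag{5}$$

## III. The Boltzmann equation

In a weak electric field $\mathcal E$, we write the occupation of the states $\pm k_n$ as $f^0\pm e\mathcal E\phi_n\,\partial f^0/\partial\varepsilon$. We define

$$\xi=\varepsilon-\varepsilon_F,\qquad x=\frac{\xi}{T},\qquad t=\tanh\frac x2,\qquad \langle g\rangle=\frac12\int g\,dt .$$

Integrals over $t$ run over the energies present in the subband concerned. Because $-df^0=dt/2$, the conductivity is

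$$\sigma=\frac{2e^2}{h}\,l,\qquad l=2\sum_n\langle\phi_n\rangle . \tag{6}$$

For both emission and absorption, the product of Fermi and Bose factors in the linearized collision integral is

$$\Pi=\frac{1}{8\cosh\frac x2\,\cosh\frac{x'}2\,\left|\sinh\frac{x-x'}2\right|}=\frac{(1-t^2)(1-t'^2)}{8\,|t-t'|}. \tag{7}$$

The driving term contains $f^0(1-f^0)=(1-t^2)/4$, and the measure is $dk'=2T\,dt'/[\hbar v_{n'}(1-t'^2)]$. Both factors in the numerator of Eq. (7) therefore cancel. With no approximation, the equation becomes

$$1=\sum_{n's}B^s_{nn'}\,[\phi_n(t)-s\phi_{n'}(t)]+\frac{v_pT}{\hbar}\sum_{n's}\int\frac{R^s_{nn'}\,dt'}{v_n(t)v_{n'}(t')}\,\frac{\phi_n(t)-s\phi_{n'}(t')}{|t-t'|}. \tag{8}$$

The standard variational principle [16] for this equation is

$$\frac l2=\max_\phi J,\qquad J=2\sum_n\langle\phi_n\rangle-Q_{\rm imp}-Q_{\rm ph}, \tag{9}$$

where

$$Q_{\rm imp}=\langle\boldsymbol\phi\cdot\mathsf M(\xi)\boldsymbol\phi\rangle,\qquad \boldsymbol\phi\cdot\mathsf M\boldsymbol\phi=\frac12\sum_{nn's}B^s_{nn'}(\phi_n-s\phi_{n'})^2, \tag{10}$$

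$$Q_{\rm ph}=\frac{v_pT}{4\hbar}\sum_{nn's}\iint\frac{R^s_{nn'}\,dt\,dt'}{v_n(t)v_{n'}(t')}\,\frac{[\phi_n(t)-s\phi_{n'}(t')]^2}{|t-t'|}. \tag{11}$$

Equation (10) defines the symmetric matrix $\mathsf M$. It is positive definite, since $\mathsf M\ge{\rm diag}(2B^-_{nn})$.

Every term of Eqs. (10) and (11) is nonnegative. A trial function thus bounds $l$ from below, while discarding transitions bounds it from above.

In error estimates we measure energies in $\hbar\omega_h$ and lengths in $\ell_h$, and let $T\to0$. Constants, including those written $C$ and $\kappa$, may depend on the field, the confinement, $\varepsilon_F$ and the material. They do not depend on $T$ or $n_{\rm imp}$.

## IV. Forward scattering by phonons

Let subbands $0,\dots,N-1$ be occupied, with Fermi velocities $v_{Fn}>c$. By the *thermal layer* we mean the states with $|x|<X=K\ln(1/T)$, where $K$ is a large fixed number.

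Energy transfers inside the layer tend to zero with $T$. Hence only phonon transitions with $n'=n$ and $s=+$ are allowed there, and for these $R^+_{nn}/v_n(t)v_n(t')=v_{Fn}^{-2}[1+O(TX)]$. Up to this relative error, the phonon term of Eq. (8) is $G_n\mathcal L\phi_n$, where

$$G_n=\frac{2v_pT}{\hbar v_{Fn}^2},\qquad \mathcal L\phi(t)=\frac12\int\frac{\phi(t)-\phi(t')}{|t-t'|}\,dt'. \tag{12}$$

The operator $\mathcal L$ is unchanged by an affine map of the interval of integration, so we may take that interval to be $(-1,1)$.

We recall the short derivation of its spectrum [14,15]. Acting on a power,

$$\mathcal L\,t^j=\frac12\sum_{i=0}^{j-1}t^{j-1-i}\int_{-1}^1{\rm sgn}(t-t')\,t'^{\,i}\,dt'=\left(\sum_{i=1}^j\frac1i\right)t^j+\text{lower powers}.$$

Thus $\mathcal L$ maps the polynomials of degree at most $j$ into themselves. It is also symmetric, so its eigenfunctions are the orthogonal polynomials of the interval:

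$$\mathcal LP_j=h_jP_j,\qquad h_j=1+\frac12+\dots+\frac1j,\qquad h_0=0. \tag{13}$$

The Legendre polynomials are complete, so Eq. (13) is the whole spectrum. The zero mode is a shift of the chemical potential of one branch. The slowest decaying mode is $\tanh(x/2)$, which differs from the temperature shift $x$.

We need the expansion of $x$ in these modes. Legendre's equation and $dx/dt=2/(1-t^2)$ give

$$j(j+1)\int_{-1}^1 xP_j\,dt=2\int_{-1}^1 P_j'\,dt=2[1-(-1)^j].$$

Using $\langle P_j^2\rangle=1/(2j+1)$, we obtain

$$\langle x\,(1+z\mathcal L)^{-1}x\rangle=\frac{\pi^2}{3}F(z),\qquad F(z)=\sum_{j\ \rm odd}\frac{w_j}{1+zh_j},\qquad w_j=\frac{12}{\pi^2}\frac{2j+1}{j^2(j+1)^2}. \tag{14}$$

The weights sum to 1, because $\langle x^2\rangle=\pi^2/3$. Their first moment follows on returning to the variables $x$ and $y=x-x'$:

$$\bar h=\sum_{j\ \rm odd}w_jh_j=\frac3{\pi^2}\langle x\mathcal Lx\rangle=\frac{3}{8\pi^2}\int_0^\infty\frac{y^3\,dy}{\sinh^2(y/2)}=\frac{9\zeta(3)}{\pi^2}\simeq1.096 . \tag{15}$$

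## V. Scattering from phonons and impurities

Let $\mathsf M_0$, $\mathsf M_0'$ and $\mathsf M_0''$ be the $N\times N$ impurity matrix and its energy derivatives at $\varepsilon_F$, and let $\mathbf 1=(1,\dots,1)$. The solution at $T=0$ is

$$\boldsymbol\phi_0=\mathsf M_0^{-1}\mathbf 1,\qquad l_0=2\,\mathbf 1\cdot\boldsymbol\phi_0\propto\frac1{n_{\rm imp}}.$$

We diagonalize $\mathsf M_0$ and $\mathsf G={\rm diag}(G_n)$ simultaneously:

$$\mathsf G\,\mathbf e_\alpha=\frac{T}{T_\alpha}\,\mathsf M_0\mathbf e_\alpha,\qquad \mathbf e_\alpha\cdot\mathsf M_0\mathbf e_{\alpha'}=\delta_{\alpha\alpha'},\qquad \alpha=1,\dots,N. \tag{16}$$

This defines $N$ crossover temperatures $T_\alpha$, all proportional to $n_{\rm imp}$.

### A. Fermi level between two subband thresholds

Let $J_X$ be the functional (9) with all integrals restricted to the thermal layer. Part 1 of the Appendix shows that, for any fixed $r>0$ and $K\ge r+8$,

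$$\frac l2=\max J_X+O(l_0T^4)\qquad\text{if } l_0\le T^{-r}. \tag{17}$$

The upper bound on $l$ contained in Eq. (17) holds for every $l_0$.

We put $\boldsymbol\phi=\boldsymbol\phi_0+\boldsymbol\chi$. Constants drop out of the forward-scattering term, so that exactly

$$J_X=\langle2\,\mathbf 1\cdot\boldsymbol\phi_0-\boldsymbol\phi_0\cdot\mathsf M(\xi)\boldsymbol\phi_0\rangle+2\langle\mathbf b\cdot\boldsymbol\chi\rangle-Q_{\rm imp}[\boldsymbol\chi]-Q_{\rm ph}[\boldsymbol\chi], \tag{18}$$

with

$$\mathbf b=\mathbf 1-\mathsf M(\xi)\boldsymbol\phi_0=-Tx\,\mathsf M_0'\boldsymbol\phi_0+O(T^2x^2).$$

The first average in Eq. (18) equals $l_0/2-(\pi^2T^2/6)\,\boldsymbol\phi_0\cdot\mathsf M_0''\boldsymbol\phi_0+O(l_0T^4)$.

For every $\boldsymbol\chi$, the sum of the two quadratic forms lies within a factor $1\pm CTX$ of $\langle\boldsymbol\chi\cdot(\mathsf M_0+\mathsf G\mathcal L)\boldsymbol\chi\rangle$. Maximizing over $\boldsymbol\chi$ therefore adds

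$$[1+O(TX)]\,\langle\mathbf b\cdot(\mathsf M_0+\mathsf G\mathcal L)^{-1}\mathbf b\rangle .$$

The inverse operator has norm at most $\|\mathsf M_0^{-1}\|=O(l_0)$, whatever the size of $\mathsf G$. Dropping the $O(T^2x^2)$ part of $\mathbf b$ thus costs $O(l_0T^3)$. Stretching the layer to $(-1,1)$ changes the function $x$ by $O(e^{-X/2})$ in root mean square, which is negligible.

Equations (14) and (16) now give our first result,

$$\boxed{\;l=l_0+\frac{2\pi^2}{3}T^2\left[\sum_{\alpha=1}^N c_\alpha F\!\left(\frac T{T_\alpha}\right)-c_0\right]+O\!\left(l_0T^3\ln\frac1T\right)\;} \tag{19}$$

with

$$c_\alpha=(\mathbf e_\alpha\cdot\mathsf M_0'\boldsymbol\phi_0)^2,\qquad c_0=\tfrac12\,\boldsymbol\phi_0\cdot\mathsf M_0''\boldsymbol\phi_0 .$$

It holds uniformly for $l_0\le T^{-r}$, and so covers both $T\ll T_\alpha$ and $T\gg T_\alpha$. The deformation potential, the form factors and phonon transitions between branches all fall within the error term.

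For one occupied subband, let $E_F=\varepsilon_F-\hbar\omega_h/2$ and $\eta=4E_F/\gamma\hbar\omega_h$. Equation (2) gives

$$\mathsf M=2B^-_{00}\propto\frac{e^{-\eta\xi/E_F}}{E_F+\xi}.$$

To the accuracy of Eq. (19), we then have

$$\frac{l}{l_0}=1+\frac{\pi^2}{3}a^2T^2\left[F\!\left(\frac{T}{T_*}\right)-\beta\right], \tag{20}$$

$$a=\frac{1+\eta}{E_F},\qquad \beta=\frac12+\frac{1}{2(1+\eta)^2},\qquad T_*=\frac{\hbar^2e^{-\eta}}{\sqrt{2\pi}\,v_pm^*\ell_h\tau_{\rm imp}}. \tag{21}$$

Here $\tau_{\rm imp}=\hbar^3/m^*A^2n_{\rm imp}$ is the scattering time of the unconfined gas at zero field.

Setting $F=1$ in Eq. (20) reproduces the $T^2$ law in Sec. IV of BFS. The next term of $F=1-\bar hz+\dots$ adds

$$\frac{3\zeta(3)}{8\pi}\frac{Pm}{\rho c^2\hbar^2}(1+\eta)^2\left(\frac{T}{E_F}\right)^3$$

to $1/l$. This is the $T^3$ law in their Sec. V C, with the Fermi energy counted from the subband bottom.

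These two laws apply only for $T\ll T_*$. For $T\gg T_*$ the function $F$ tends to zero. The correction is then quadratic again, but it is negative and independent of the phonon coupling.

### B. The conductivity maximum

The temperature derivative of the explicit term in Eq. (19) vanishes when

$$\sum_\alpha c_\alpha\Phi(T/T_\alpha)=c_0,\qquad \Phi(z)=F+\tfrac12zF'=\sum_{j\ \rm odd}w_j\,g(zh_j), \tag{22}$$

where $g(z)=\frac12[(1+z)^{-1}+(1+z)^{-2}]$. The function $\Phi$ decreases strictly from 1 to 0. If $0<c_0<\sum_\alpha c_\alpha$, Eq. (22) therefore has exactly one root $T_{\max}$. It is a maximum, and it is proportional to $n_{\rm imp}$.

This root also locates the maximum for the full equation (8). Since $F\to0$, the upper bound in Eq. (19) gives $l<l_0$ for $Cn_{\rm imp}<T<T_u$, where $T_u$ is small but independent of $n_{\rm imp}$. For $T\le Cn_{\rm imp}$ both bounds apply. There $(l/l_0-1)/n_{\rm imp}^2$ converges uniformly, as a function of $T/n_{\rm imp}$, to the explicit term. As $n_{\rm imp}\to0$, the largest conductivity on $[0,T_u]$ is thus attained at $T_{\max}[1+o(1)]$.

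For one subband the condition always holds, because $\frac12<\beta<1$. The function $g$ is convex and decreasing, so $g(\bar hz)\le\Phi(z)\le g(z)$. Solving $g(z_\beta)=\beta$, we find

$$\boxed{\;\frac{\pi^2}{9\zeta(3)}\,z_\beta\le\frac{T_{\max}}{T_*}=\Phi^{-1}(\beta)\le z_\beta,\qquad z_\beta=\frac{1+\sqrt{1+8\beta}}{4\beta}-1 .\;} \tag{23}$$

For well-separated edge states, $\eta\gg1$, this gives $0.56<T_{\max}/T_*<0.62$. Adding the $T^2$ and $T^3$ laws would give $0.30$.

The maximum of a pure wire thus needs no phonon backscattering. Its relative height is small, of order $(aT_*)^2$.

### C. Fermi level near a subband threshold

Forward scattering has an effect of order unity near the bottom $\varepsilon_{N0}$ of the next subband, where the conductivity drops. We let $T\to0$ at fixed $T/T_\alpha$ and fixed

$$p=1-f^0(\varepsilon_{N0})=\frac{1+t_N}{2}.$$

The matrix $\mathsf M_0$ is now evaluated just below the threshold.

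Above the threshold, the coefficients $B^s_{nN}\propto1/v_N$ diverge in this limit. Part 2 of the Appendix shows that they force $\boldsymbol\phi=0$ for $t>t_N$. For such a function, Eq. (12) becomes $(\mathcal L+V)\phi$ on the interval $(-1,t_N)$, with

$$V(t)=\frac12\int_{t_N}^1\frac{dt'}{t'-t}=\frac12\ln\frac{1-t}{t_N-t}.$$

Let $\langle\cdots\rangle_p$ be the normalized average over that interval. The vectors (16) decouple the subbands, and

$$l=2\sum_\alpha(\mathbf 1\cdot\mathbf e_\alpha)^2\,S(p,T/T_\alpha)+o(l_0),\qquad S(p,z)=p\,\big\langle[1+z(\mathcal L+V)]^{-1}1\big\rangle_p . \tag{24}$$

One function $S$ therefore describes every threshold with $N\ge1$.

We have no closed form for $S$, but the spectrum (13) bounds it from both sides. The variational principle gives

$$\frac pS=\min_{\langle\chi\rangle_p=0}\Big\{1+z\langle V\rangle_p+2z\langle V\chi\rangle_p+\langle\chi\,[1+z(\mathcal L+V)]\chi\rangle_p\Big\}.$$

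One bound follows from $\chi=0$. For the other, note that $V\ge0$ and $h_1=1$, so the last term is at least $(1+z)\langle\chi^2\rangle_p$. Completing the square yields

$$\boxed{\;S=\frac{p}{1+zW},\qquad \langle V\rangle_p-\frac{z}{1+z}\left(\langle V^2\rangle_p-\langle V\rangle_p^2\right)\le W\le\langle V\rangle_p .\;} \tag{25}$$

Direct integration gives the two moments:

$$\langle V\rangle_p=-\frac{p\ln p+(1-p)\ln(1-p)}{2p},\qquad \langle V^2\rangle_p=\frac{\ln^2p}{4}+\frac{1-p}{2p}\left[\frac{\pi^2}{6}-{\rm Li}_2(1-p)\right]. \tag{26}$$

At the threshold itself, $p=\frac12$, we have $0.52<W<0.70$ for all $z$. The ratio of the two bounds tends to 1 both for $p\to0$ and for $p\to1$.

Without phonons, $S=p$ is a thermally rounded step centered on the threshold. For $z\to\infty$, the condition $S=\frac12$ requires $p\to1$, since $W\ge\min V=-\frac12\ln p$. Equations (25) and (26) then give $z(1-p)\,|\ln(1-p)|\to2$. The step has therefore moved to

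$$\varepsilon_{N0}-\varepsilon_F=T\left[\ln\left(\tfrac12z\ln z\right)+o(1)\right]. \tag{27}$$

Physically, phonons lift electrons above the threshold, where impurities quickly reverse their direction.

The GaAs constants of BFS give $v_p\simeq284$ m/s. For a field of 9 T, $\gamma=0.5$ and a mobility of 90 m²/Vs, Eq. (21) gives $T_*\simeq(70\ {\rm K})\,e^{-\eta}$. This is about 23 mK at the first threshold, where $\eta=8$. At $T=0.5$ K, Eq. (25) puts $S$ between 0.03 and 0.05 at that threshold, compared with 0.5 for impurities alone.

## VI. Backscattering by phonons

It remains to remove the restriction $l_0\le T^{-r}$. In this section we keep only the lowest subband, as BFS did in their analytic treatment of phonons, and assume $v_F>2c$. We write $Q_{\rm ph}=Q_++Q_-$ for the terms with $s=\pm$.

We first evaluate $Q_-$ for $\phi=1$, which is the trial function ${\rm sgn}\,k$ of BFS. By Eq. (7), $dt\,dt'/|t-t'|=2\Pi\,dx\,dx'$. Hence

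$$Q_-[1]=\frac{4v_pT}{\hbar}\iint_{v-v'>2c}\frac{R^-_{00}}{vv'}\,\Pi\,dx\,dx'. \tag{28}$$

In this region $\Pi\le Ce^{-\Omega/T}$, where $\Omega=\max(0,\xi)-\min(0,\xi')$. At given $v$, the exponent $\Omega$ is smallest for $v'=v-2c$. Along that line it decreases for $v<v_F$ and increases for $v>v_F$. Its unique minimum is

$$\Delta=2mc(v_F-c)=2\hbar ck_F-2mc^2,$$

and it grows linearly away from that point. Note that $E_F-\Delta=\frac12m(v_F-2c)^2>0$.

Near the minimum, the allowed region is $\xi-\xi'>\Delta+\theta\xi+O(\xi^2)$, with $\theta=2c/v_F<1$. There $\Pi=(1-f^0)e^{-(x-x')}$ up to exponentially small relative corrections. Integrating over $x'$ leaves

$$e^{-\Delta/T}\int_{-\infty}^{\infty}(1-f^0)\,e^{-\theta x}\,dx=\frac{\pi\,e^{-\Delta/T}}{\sin\pi\theta}.$$

Thus $Q_-[1]=(2/l_{\rm ph})[1+O(T)]$. With $q_*=\Delta/\hbar c$,

$$\frac1{l_{\rm ph}}=\frac{2\pi v_pT\,(1+\Xi^2q_*^2/P)}{\hbar v_F(v_F-2c)\sin(2\pi c/v_F)}\,\exp\left[-\frac{q_*^2\ell_h^2}{2(1+\gamma)}-\frac\Delta T\right]. \tag{29}$$

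A trial function gives only a lower bound on $l$. Part 3 of the Appendix supplies matching upper and lower bounds for $T^{-5}\le l_0\le\infty$, a range in which $F(T/T_*)=O(T^4)$. For $l_0\le T^{-5}$, Eq. (20) applies and $l_0/l_{\rm ph}$ is exponentially small. Together the two ranges give

$$\boxed{\;\frac1l=\frac1{l_0}\left\{1-\frac{\pi^2}{3}a^2T^2\left[F\!\left(\frac T{T_*}\right)-\beta\right]+O\!\left(T^3\ln\frac1T\right)\right\}+\frac{1+O\!\left(T\ln\frac1T\right)}{l_{\rm ph}}\;} \tag{30}$$

uniformly for all $n_{\rm imp}\ge0$.

At $n_{\rm imp}=0$, Eq. (30) proves that the trial function ${\rm sgn}\,k$ gives the exact leading conductivity as $T\to0$.

The explicit expression of BFS was evaluated by letting $c/v_F\to0$ first, and it is not the low-temperature asymptote. For $c\ll v_F$, Eq. (29) exceeds their resistivity by the factor $(T/4mc^2)\,e^{2mc^2/T}$. The difference matters below $2mc^2$. This scale is 0.7 K for $\gamma=0.5$, and it grows with the field through the mass $m$.

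## VII. Conclusion

Piezoelectric forward scattering in a quantum wire is exactly solvable, and its spectrum controls the low-temperature magnetoconductivity. Equation (19) gives the temperature dependence for any number of subbands, and Eqs. (22) and (23) locate the maximum. Equations (24)–(27) describe the oscillations. Equation (30) joins the impurity-limited and phonon-limited regimes for one subband.

The results are asymptotic in temperature. They require $T$ to be small compared with the electronic energy scales and with the activation energies for phonon transitions between branches. They also require $T\ll\hbar c/\ell_h$ and $T\ll\hbar c\sqrt P/\Xi$, both about 4–5 K in our example. In dirtier wires $T_*$ can lie above this range, and Eq. (23) then does not locate the maximum.

We have taken the Boltzmann equation and its golden-rule rates as given. Optical phonons, localization, screening, electron-electron scattering and phonon drag are not included.

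## Appendix

### 1. Restriction to the thermal layer

*Upper bound.* Discard every phonon transition with an end outside the layer, and use $\mathsf M\ge{\rm diag}(2B^-_{nn})$ outside it. The outer states then add at most $\sum_n\langle1/(2B^-_{nn})\rangle_{|x|>X}$ to $\max J_X$.

The zeros of the Hermite polynomial ${\rm H}_n$ satisfy $|y|<\sqrt{2n+1}$. For $y\ge2\sqrt{2n+1}$ we therefore have ${\rm H}_n(y)\ge y^n$, and hence $u_n^2(y)\ge\pi^{-1/2}e^{-y^2}$. Both $n$ and $y_k^2$ are $O(\varepsilon)$. Keeping only this tail in Eq. (2) gives

$$\sum_n\frac1{B^-_{nn}}\le Cl_0e^{C|\xi|}.$$

The outer contribution is thus $O(l_0e^{-X})$, for every $l_0$.

*Lower bound.* Let $\Lambda=O(l_0)$ be the largest value of $1/(2B^-_{nn})$ in the layer. Truncating all $\phi_n$ to $[-\Lambda,\Lambda]$ does not decrease $2\phi_n-2B^-_{nn}\phi_n^2$. It also does not increase any other square in Eqs. (10) and (11). The maximizer of $J_X$ therefore obeys $|\phi_n|\le\Lambda$.

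Extend this maximizer by zero and insert it in $J$. The only additional cost comes from phonon transitions with $|x|<X<|x'|$. For these, Eq. (7) gives

$$\Pi\le\frac{e^{-|x'|}}{1-e^{-|x-x'|}}.$$

The singularity is integrable across the edge of the layer. The factors $1/v$ are integrable at the subband bottoms, while $R$ and the number of subbands grow only polynomially with energy.

The cost is thus $O(\Lambda^2TXe^{-X})$. This is $O(l_0T^4)$ when $l_0\le T^{-r}$ and $K\ge r+8$, which proves Eq. (17).

### 2. The threshold condition

In the limit of Sec. V C, the states of subband $N$ in the layer have $v_N=O(\sqrt{TX})$. By Eqs. (3) and (5), they have no phonon transitions inside the layer. Part 1 applies unchanged.

At the maximum of $J_X$ we have $Q_{\rm imp}+Q_{\rm ph}=\sum_n\langle\phi_n\rangle=O(l_0)$. For $t>t_N$ and $n<N$, Eq. (10) contains

$$B^+_{nN}(\phi_n-\phi_N)^2+B^-_{nN}(\phi_n+\phi_N)^2\ge\frac{\kappa}{l_0\sqrt{TX}}\,(\phi_n^2+\phi_N^2).$$

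The part of $\boldsymbol\phi$ above the threshold therefore has $L^2$ norm $O(l_0(TX)^{1/4})$.

Set this part to zero. The linear term of $J_X$ changes by $o(l_0)$, and $Q_{\rm imp}$ decreases. The form $Q_{\rm ph}$ increases by at most

$$C\Lambda\sum_{n<N}G_n\int_{t'>t_N}dt'\,|\phi_n(t')|\,\ln\frac{1+t'}{t'-t_N}.$$

This is $o(l_0)$ by the Schwarz inequality, because $G_n\Lambda=O(1)$ at fixed $T/T_\alpha$.

We may thus maximize over functions that vanish for $t>t_N$. On these, replacing $\mathsf M(\xi)$ by $\mathsf M_0$ has relative error $O(TX)$. Extending the layer to $(-1,1)$ changes the rescaled potential $V$ uniformly by $O(e^{-X})$. This proves Eq. (24).

### 3. The nearly pure wire

Assume the setting of Sec. VI and $l_0\ge T^{-5}$. Define

$$\nu=\frac{2}{l_0}\left(1+\frac{\pi^2}{3}\beta a^2T^2\right).$$

This is the thermal average of $\mathsf M$ over the layer, up to a relative error $O(T^4)$.

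*Lower bound on $l$.* Choose $E_1$ with $\Delta<E_1<E_F$. Take $\phi$ constant for $\xi>-E_1$ and zero below, which avoids the divergence of $\mathsf M$ at the band bottom. The step contributes $O(e^{-E_1/T})$ to $Q_+$, up to powers of $T$, and this is negligible beside $Q_-[1]$. Optimizing the constant gives

$$\frac2l\le\nu\,[1+O(T^4)]+\frac2{l_{\rm ph}}[1+O(T)]. \tag{A1}$$

*Two inequalities for $Q_+$.* For arbitrary $\phi$, let $\bar\phi$ be its average over $|x|<1$ with weight $dt$, and put $\chi=\phi-\bar\phi$.

Since $v_F>2c$, Eq. (5) allows a forward transition from every state to every state with $|x'|<1$. The azimuthal average of Eq. (4) is at least $\kappa e^{-Cq_\parallel^2}/(1+q)$, so these transitions have $R^+_{00}/vv'\ge\kappa e^{-C|\xi|}$. We keep only them, use $|t-t'|\le2$, and apply Jensen's inequality to the $t'$ integral. The result is

$$Q_+\ge\kappa T\,\langle e^{-C|\xi|}\chi^2\rangle . \tag{A2}$$

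A stronger bound is needed on the set $D$ given by $|\xi+\Delta|<TX$, which contains the final states of the dominant backscattering. Let $D'$ be the range $-\delta<\xi<0$. Here $\delta<\Delta/2$ is fixed, and small enough that $v>2c$ throughout $D'$.

On $D\times D'$ we have $R^+_{00}/vv'\ge\kappa$. For small $T$ we also have

$$\int_{D'}\frac{dt'}{t'-t}\ge\frac\delta T-\ln2\quad(t\in D),\qquad \int_D\frac{dt}{t'-t}\le1\quad(t'\in D').$$

Multiply $\chi(t)^2\le2[\phi(t)-\phi(t')]^2+2\chi(t')^2$ by $T/(t'-t)$ and integrate over $D\times D'$. Using Eq. (A2), we obtain

$$\int_D\chi^2\,dt\le CQ_++CT\int_{D'}\chi^2\,dt\le C'Q_+ . \tag{A3}$$

*Upper bound on $l$.* We use the inequality $(\bar\phi+\chi)^2\ge(1-\epsilon)\bar\phi^2-\chi^2/\epsilon$ twice.

In $Q_{\rm imp}$, keep only the layer and take $\epsilon=T^3$. Since $\nu=O(T^5)$, Eq. (A2) bounds the negative term by $CTQ_+$.

In $Q_-$, keep only transitions between the layer and $D$. For large $K$ they carry all but a fraction $O(T)$ of the integral (28). Apply the inequality with $[\chi(t)+\chi(t')]/2$ in place of $\chi$.

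The integral of $1/|t-t'|$ over the layer, at a fixed point of $D$, is $O(X)$. Its integral over $D$, at a fixed point of the layer, is $O(e^{-\Delta/2T})$. Equations (A2) and (A3) therefore bound the negative term by $CTXQ_+/\epsilon$. We choose $\epsilon=4CTX$.

For small $T$ these two steps give

$$Q_{\rm imp}+Q_{\rm ph}\ge\tilde Q\,\bar\phi^2+\tfrac12Q_+,\qquad \tilde Q=\nu\,[1-O(T^3)]+\frac2{l_{\rm ph}}[1-O(TX)].$$

The Schwarz inequality and Eq. (A2) also give $\langle\phi\rangle\le|\bar\phi|+(CQ_+/T)^{1/2}$. Maximizing Eq. (9) separately over $\bar\phi$ and $Q_+$, we find

$$\frac l2\le\frac1{\tilde Q}+\frac CT=\frac{1+O(T^4)}{\tilde Q}, \tag{A4}$$

since $\tilde Q=O(T^5)$. Equations (A1) and (A4) establish Eq. (30) for $l_0\ge T^{-5}$.

## References

1. H. Akera and T. Ando, Phys. Rev. B **41**, 11967 (1990).
2. H. Bruus and K. Flensberg, J. Phys.: Condens. Matter **4**, 9131 (1992).
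3. S. K. Lyo and D. Huang, Phys. Rev. B **64**, 115320 (2001).
4. H. Bruus, K. Flensberg, and H. Smith, Phys. Rev. B **48**, 11144 (1993); arXiv:cond-mat/9303028. Section numbers refer to the preprint.
5. S. K. Lyo and D. Huang, Phys. Rev. B **68**, 115317 (2003).
6. D. Huang and G. Gumbs, arXiv:1003.1945.
7. V. L. Gurevich, V. B. Pevzner, and K. Hess, J. Phys.: Condens. Matter **6**, 8363 (1994).
8. G. Seelig and K. A. Matveev, Phys. Rev. Lett. **90**, 176804 (2003).
9. G. Seelig, K. A. Matveev, and A. V. Andreev, Phys. Rev. Lett. **94**, 066802 (2005).
10. A. De Martino, K. Dorn, F. Buccheri, and R. Egger, arXiv:2110.05149.
11. G. A. Brooker and J. Sykes, Phys. Rev. Lett. **21**, 279 (1968).
12. H. Højgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A **27**, 532 (1968).
13. V. V. Kabanov and A. S. Alexandrov, Phys. Rev. B **78**, 174514 (2008); arXiv:0809.0818.
14. E. O. Tuck, J. Fluid Mech. **18**, 619 (1964).
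15. Th. Götz and A. Unterreiter, J. Integral Equations Appl. **12**, No. 3 (2000).
16. J. M. Ziman, *Electrons and Phonons* (Oxford University Press, 1960), Chap. 7.
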